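\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{con*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A short proof of the index conjecture]
{A short proof of the index conjecture in zero-sum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the Index Conjecture, a minimal zero-sum sequence of four
residues modulo $n$ has index $1$ whenever $n$ is coprime to $6$. Ge proved
this for sequences of units when $n>10^{20}$, and Li, Yuan, Yuan and Zhang
recently proved it for all $n$. We give a short proof that covers all $n$ and
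all sequences at once. It involves no analytic estimates and no computation,
and the only result quoted beyond basic character theory is the classical
nonvanishing of $\sum_{x=1}^m x\chi(x)$ for an odd primitive character $\chi$
modulo $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=(a_1)\cdots(a_k)$ be a sequence of $k$ elements of the additive group
$\Z/n$, with repetitions allowed. One calls $S$ a \emph{minimal zero-sum
sequence} if its terms add up to $0$ while those of each nonempty proper
subsequence do not. Write $U_n$ for the group of units of $\Z/n$, and
$(x)_n$ for the representative of $x$ in $\{0,1,\dots,n-1\}$.

\begin{defn}
The \emph{index} of a sequence $S=(a_1)\cdots(a_k)$ of nonzero elements of
$\Z/n$ is
\[
\ind(S)=\min_{g\in U_n}\ \frac1n\sum_{j=1}^k (ga_j)_n .
\]
\end{defn}

The name is due to Chapman, Freeze and Smith~\cite{CFS}. Minimal zero-sum
sequences have index $1$ when $k\le3$, and also when $k>n/2+1$~\cite{SC,Y};
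see~\cite{Ge} for the lengths in between. For $k=4$, Ponomarenko~\cite{P}
found examples of index $2$ with $\gcd(n,6)>1$ and proposed the following.

\begin{con*}[Index Conjecture]
If $\gcd(n,6)=1$, then each minimal zero-sum sequence of length $4$ over
$\Z/n$ has index $1$.
\end{con*}

A theorem of Shen, Xia and Li~\cite{SXL} reduces this to a special case.

\begin{con}[Index Conjecture for units]\label{conj}
If $\gcd(n,6)=1$, then each minimal zero-sum sequence of length $4$ over
$\Z/n$ whose terms lie in $U_n$ has index $1$.
\end{con}

Zeng and Qi~\cite{ZQ} settled the case $5\nmid n$. Ge~\cite{Ge} proved
Conjecture~\ref{conj} for $n>10^{20}$ by smoothing and estimates for
Ramanujan sums, and Pendleton~\cite{Pe} lowered the threshold to
$4.6\cdot10^{13}$. Li, Yuan, Yuan and Zhang~\cite{LYYZ} then removed it,
using the odd Dirichlet characters modulo $n$. Some imprimitive characters
give them no information, because an Euler factor vanishes. They compute
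these factors, bound certain multiplicative orders from below, show by cases
on the number of primes dividing $n$ that at most $157\phi(n)/1440$
characters are lost, and finish with an uncertainty principle. For sequences
containing a nonunit they rely on~\cite{SXL}.

The same statement has an older life in algebraic geometry. Quadruples of
nonzero residues with $\sum_j(ga_j)_n=2n$ for all $g\in U_n$ label the Hodge
classes of the Fermat surface of degree $n$. Shioda~\cite[Theorem~6]{Sh}
showed that when $\gcd(n,6)=1$ each such quadruple contains two opposite
terms; see the account in~\cite[Section~3]{SSL}. By the first paragraph of
Section~\ref{sec main}, this implies the Index Conjecture. Related character
methods appear in the work of Koblitz and Rohrlich~\cite{KR}, who count the
lost characters, and of Aoki~\cite{A}, who treats Fermat varieties of every
dimension. (These last two papers are described here from memory.)

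Our purpose is therefore a simpler proof of a known result.

\begin{thm}\label{thm index}
The Index Conjecture is true. In particular, Conjecture~\ref{conj} holds for
every $n$ coprime to $6$.
\end{thm}

We begin as in~\cite{KR,LYYZ}, by summing the condition for index $2$ against
an odd character. Like Aoki, we separate the terms by their order and keep
only primitive characters. What we add is the argument of
Section~\ref{sec aux}. The primitive characters force an alternating sum over
the corners of a box to vanish, and we choose the box so that only four
corners can contribute. This takes the place of the Euler factors, the count
of lost characters and the uncertainty principle, and the theorem
of~\cite{SXL} is not needed either.

\section{Notation}

Let $m>1$ be coprime to $6$, and write $m=q_1\cdots q_s$, where $q_i$ is a
power of the prime $p_i$ and $p_1>\dots>p_s\ge5$. Put
\[
K_i=\{t\in U_m:\ t\equiv1 \pmod{m/p_i}\}.
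\]
An element of the subgroup $K_i$ is congruent to $1$ modulo $q_k$ for all
$k\ne i$, so it is determined by its residue modulo $q_i$. The order of $K_i$
is $\phi(m)/\phi(m/p_i)$, which is $p_i-1$ if $q_i=p_i$ and $p_i$ otherwise.
Hence
\begin{equation}\label{eq sizes}
|K_i|\ge6\quad\text{for } i<s,\qquad\quad
|K_s|\ge4,\ \text{ with equality only if } q_s=5 .
\end{equation}
A character $\chi$ of $U_m$ is \emph{odd} if $\chi(-1)=-1$. It is
\emph{primitive} if its conductor is $m$, or equivalently if it is nontrivial
on every $K_i$. For a function $u$ on $U_m$ we write
$\hat u(\chi)=\sum_{x\in U_m}u(x)\chi(x)$.

We shall deduce Theorem~\ref{thm index} from a statement about characters
alone.

\begin{thm}\label{thm aux}
Let $m>1$ be coprime to $6$, and let $b_1,\dots,b_r\in U_m$ with
$1\le r\le4$. If $r=4$, assume that $b_1+b_2+b_3+b_4=0$ in $\Z/m$. If
\begin{equation}\label{eq relation}
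\chi(b_1)+\dots+\chi(b_r)=0
\qquad\text{for every odd primitive character $\chi$ of $U_m$},
\end{equation}
then $b_i+b_j=0$ for some $i\ne j$.
\end{thm}

\section{Lemmas}

The first lemma is classical, and it is the one outside result we use.

\begin{lem}[Dirichlet]\label{lem dirichlet}
If $\chi$ is an odd primitive character of $U_m$, then
$M(\chi):=\sum_{x\in U_m}\overline{\chi}(x)\,(x)_m$ is not zero.
\end{lem}

\begin{proof}
We have $L(1,\chi)=\pi i\,\tau(\chi)M(\chi)/m^2$, where $\tau(\chi)$ is the
Gauss sum, and $L(1,\chi)\ne0$; see~\cite[Theorem~4.9 and Corollary~4.4]{W}.
\end{proof}

\begin{lem}\label{lem relation}
Let $a_1,\dots,a_4$ be nonzero elements of $\Z/n$ such that
$\sum_j(ga_j)_n=2n$ for all $g\in U_n$. Let $m$ be the largest of their
additive orders, and number them so that those of order $m$ are
$a_1,\dots,a_r$. For $j\le r$ write $a_j=(n/m)b_j$ with $b_j\in U_m$. Then
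\eqref{eq relation} holds.
\end{lem}

\begin{proof}
Let $\chi$ be an odd primitive character of $U_m$. Through the surjection
$U_n\to U_m$ it becomes a nontrivial character of $U_n$ of conductor $m$. Put
\[
W_j=\sum_{g\in U_n}\overline{\chi}(g)\,(ga_j)_n ,
\qquad\text{so that}\qquad
\sum_{j=1}^4W_j=2n\sum_{g\in U_n}\overline{\chi}(g)=0 .
\]
If $j>r$, the order $d$ of $a_j$ is less than the conductor of $\chi$, so
there is $h\in U_n$ with $h\equiv1\pmod d$ and $\chi(h)\ne1$. Since
$ha_j=a_j$, replacing $g$ by $gh$ gives $W_j=\overline{\chi}(h)W_j$, and so
$W_j=0$. If $j\le r$, then $(ga_j)_n=(n/m)(gb_j)_m$, and therefore
\[
W_j=\frac{n\,\phi(n)}{m\,\phi(m)}\sum_{x\in U_m}\overline{\chi}(x)\,(xb_j)_m
=\frac{n\,\phi(n)}{m\,\phi(m)}\,M(\chi)\,\chi(b_j).
\]
Sum over $j$ and apply Lemma~\ref{lem dirichlet}.
\end{proof}

The last lemma is the multiplicative counterpart of the familiar cuboid test
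for vanishing sums of roots of unity (see, for instance,~\cite{St}).

\begin{lem}\label{lem box}
Let $u:U_m\to\mathbb C$ satisfy $\hat u(\chi)=0$ for every primitive $\chi$.
Choose any $t_1\in K_1,\dots,t_s\in K_s$, and put $t_P=\prod_{i\in P}t_i$ for
$P\subseteq\{1,\dots,s\}$. Then
\[
\sum_{P}(-1)^{|P|}\,u(t_P)=0 .
\]
\end{lem}

\begin{proof}
By Fourier inversion, the sum equals
\[
\frac1{\phi(m)}\sum_\chi\hat u(\chi)\prod_{i=1}^s
\bigl(1-\overline{\chi}(t_i)\bigr).
\]
If $\chi$ is primitive then $\hat u(\chi)=0$. If not, then $\chi$ is trivial
on some $K_i$ and the product vanishes.
\end{proof}

\section{Proof of Theorem~\ref{thm aux}}\label{sec aux}

Suppose that no two of the $b_j$ add up to $0$. After multiplying all of them
by $b_1^{-1}$, we may assume that $b_1=1$. Let $B=\{b_1,\dots,b_r\}$, so that
$-1\notin B$, and define
\[
u(x)=\#\{j:b_j=x\}-\#\{j:b_j=-x\}\qquad(x\in U_m).
\]
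The function $u$ is odd, it vanishes outside $X=B\cup(-B)$, and it can be
positive only on $B$. Also $u(1)>0$. By \eqref{eq relation},
$\hat u(\chi)=(1-\chi(-1))\sum_j\chi(b_j)=0$ for every primitive $\chi$, so
Lemma~\ref{lem box} applies.

If $s=1$, the lemma gives $u(t)=u(1)>0$ for all $t\in K_1$, so
$K_1\subseteq B$. By \eqref{eq sizes} this forces $m=5$. But then
$-1\in K_1\subseteq B$, a contradiction. From now on let $s\ge2$.

\textit{Step 1: choosing the box.} Pick $t_1\in K_1$ such that
\[
t_1\not\equiv\pm1\pmod{q_1}\qquad\text{and}\qquad t_1\notin X .
\]
This is possible because $|K_1|\ge6$. Indeed, the first condition excludes at
most two elements of $K_1$, and it rules out $\pm b_1$. Since $s\ge2$, the
group $K_1$ does not contain $-1$, so it contains at most one of $\pm b_j$
for each $j$. The second condition thus excludes at most three more elements.

Now let
\[
Y=\{x\in X:\ x\equiv1\text{ or }x\equiv t_1\pmod{q_1}\}.
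\]
None of $2$, $1+t_1$, $2t_1$ is $0$ modulo $q_1$, so $Y$ contains at most one
of $\pm b_j$ for each $j$, and $|Y|\le4$. For each $i$ with $1<i<s$ we have
$|K_i|\ge6$, so we can pick $t_i\in K_i$ that is congruent modulo $q_i$ to no
element of $Y$. The last element $t_s=t\in K_s$ is left arbitrary.

\textit{Step 2: four corners remain.} Every $t_P$ is congruent to $1$ or
$t_1$ modulo $q_1$, so $u(t_P)=0$ unless $t_P\in Y$. If $P$ contains an index
$i$ with $1<i<s$, then $t_P\equiv t_i\pmod{q_i}$, and so $t_P\notin Y$.
Lemma~\ref{lem box} therefore reads
\[
u(1)-u(t_1)-u(t)+u(t_1t)=0 .
\]
As $u(t_1)=0$ and $u$ is odd, we obtain
\[
u(t)+u(-t_1t)=u(1)>0\qquad\text{for every }t\in K_s .
\]
So for each $t\in K_s$, at least one of $t$ and $-t_1t$ lies in $B$. The
$2|K_s|$ elements $t$ and $-t_1t$ are all distinct, because modulo $q_1$ we
have $t\equiv1$ and $-t_1t\equiv-t_1\not\equiv1$. Hence $|K_s|\le r\le4$, and
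\eqref{eq sizes} gives $r=4$ and $q_s=5$. Moreover, there is a set
$T\subseteq K_s$ such that $b_1,\dots,b_4$ are, in some order, the elements
$t$ with $t\in K_s\setminus T$ and the elements $-t_1t$ with $t\in T$.

\textit{Step 3: the zero-sum condition.} Since $r=4$, we have
\begin{equation}\label{eq sum}
\sum_{t\in K_s\setminus T}t\ -\ t_1\sum_{t\in T}t\ =\ 0\qquad\text{in }\Z/m .
\end{equation}
Modulo $5$, the elements of $K_s$ are $1,2,3,4$ and $t_1$ is $1$, so
\eqref{eq sum} says that $\sum_{t\in T}t\equiv0\pmod5$. Hence $|T|$ is $0$,
$2$ or $4$. Modulo $q_1$, every element of $K_s$ is $1$, so the left side of
\eqref{eq sum} is $4$, $2(1-t_1)$ or $-4t_1$ respectively. None of these is
$0$ modulo $q_1$, and this contradiction completes the proof. \qed

\begin{rem*}
Step~3 is needed only when $q_s=5$, and there the zero-sum hypothesis cannot
be dropped. If $q_s=5$ and $m>5$, the four elements of $K_s$ satisfy
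\eqref{eq relation}, yet no two of them add up to $0$.
\end{rem*}

\section{Proof of Theorem~\ref{thm index}}\label{sec main}

Let $\gcd(n,6)=1$, and suppose that $S=(a_1)(a_2)(a_3)(a_4)$ is a minimal
zero-sum sequence over $\Z/n$ with $\ind(S)\ne1$. By minimality, no $a_j$ is
$0$. For $g\in U_n$, the sum $\sigma(g)=\sum_j(ga_j)_n$ is a positive
multiple of $n$ other than $n$, and $\sigma(g)+\sigma(-g)=4n$. Hence
$\sigma(g)=2n$ for all $g\in U_n$.

Take $m$ and $b_1,\dots,b_r$ as in Lemma~\ref{lem relation}, so that
\eqref{eq relation} holds. The number $m>1$ divides $n$ and so is coprime to
$6$. If $r=4$, then $\sum_jb_j=0$ in $\Z/m$, because $\sum_ja_j=0$ in $\Z/n$.
Theorem~\ref{thm aux} now gives $i\ne j$ with $b_i+b_j=0$. Then $a_i+a_j=0$,
which contradicts the minimality of $S$. \qed

\end{document}
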